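\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Garside shadows in Coxeter cell complexes]{Garside shadows and biautomatic structures in CAT(0) Coxeter cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dos Santos proved that each finite Garside shadow in a Coxeter group determines a biautomatic structure. We extend this to groups acting geometrically on CAT(0) Coxeter cell complexes, a class containing Davis complexes and CAT(0) cube complexes. We prove the Parallel Wall Theorem for all such complexes and deduce that all these groups are automatic. We also construct bounded Garside shadows, and hence biautomatic structures, when the complex is bipodal or $2$-dimensional. In particular, every group acting geometrically on a CAT(0) complex of regular even polygons is biautomatic.
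\end{abstract}

\maketitle

\section{Introduction}

Groups acting geometrically on CAT(0) cube complexes are biautomatic \cite{NR98,Sw06}. Coxeter groups are automatic by the Parallel Wall Theorem of Brink and Howlett \cite{BrH93}, and Osajda and Przytycki showed that they are biautomatic by means of the \emph{voracious language} \cite{OP25}. Answering a question of Hohlweg and Parkinson, Dos Santos attached such a language $\V_B$ to every Garside shadow $B$ of a Coxeter system, and proved that it is a biautomatic structure when $B$ is finite \cite[Thm 1.1]{DS}. The result of \cite{OP25} was also extended to quasi-Coxeter systems in \cite{DHT}.

Cube complexes and Davis complexes are both examples of \emph{CAT(0) Coxeter cell complexes}. In a general complex of this kind the walls need not come from reflections, and less is known. Kristof-Tessier proved the Parallel Wall Theorem in dimension $2$ \cite{KT25}. In higher dimensions, he proved it assuming that the complex is \emph{bipodal} and that families of pairwise intersecting walls have bounded size \cite{KT26} (see \cite[Thm 2.14]{KTP}). Under the same two hypotheses, Kristof-Tessier and Przytycki obtained biautomaticity \cite[Cor 2.15]{KTP}, and they applied this to the blowups of Coxeter groups from \cite{DJS03}.

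In this article we define Garside shadows in any CAT(0) Coxeter cell complex. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a group acting geometrically on a CAT(0) Coxeter cell complex $X$.
\begin{enumerate}
\item For every bounded $G$-invariant Garside shadow $B$ in $X$, the voracious language $\V_B$ is a biautomatic structure for $G$.
\item If $X$ is bipodal, or if $\dim X\leq 2$, then such a shadow exists, so $G$ is biautomatic.
\item In all cases, $G$ is automatic.
\end{enumerate}
\end{thm}

For a Coxeter group acting on its Davis complex, part (1) is the theorem of Dos Santos. Our proof uses no reflections of $X$. It gives the second fellow traveller constant $4M^2+M+1$, where $M$ is the radius of $B$, whereas the constant $4M(M+Q_M)+2Q_M$ of \cite{DS} involves a parallel wall constant $Q_M$. Part (2) removes the hypothesis on pairwise intersecting walls from \cite[Cor 2.15]{KTP}, and in dimension $2$ it removes both hypotheses. Bipodality can fail in dimension $2$ (Remark \ref{nonbip}). The main geometric ingredient is the Parallel Wall Theorem with neither hypothesis.

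\begin{thm}\label{PWT}
Let $X$ be a locally finite CAT(0) Coxeter cell complex. There is a constant $Q$, depending only on the shapes of the cells, such that every vertex at distance greater than $Q$ from a wall $\J$ is separated from $\J$ by another wall.
\end{thm}

We do not settle biautomaticity for non-bipodal complexes of dimension at least $3$. Theorem \ref{main} reduces it to the boundedness of the smallest Garside shadow, described in \S\ref{ss:dim2}.

\medskip

\noindent\textbf{Organization.} Section \ref{s:prelim} treats walls and the weak order, and Section \ref{s:PWT} contains the proof of Theorem \ref{PWT}. Garside shadows are defined and constructed in Section \ref{s:Garside}. The voracious languages are introduced in Section \ref{s:biau} and shown to be regular in Section \ref{s:reg}. Section \ref{s:FTP} establishes the fellow traveller properties and completes the proof of Theorem \ref{main}.

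\section{Preliminaries}\label{s:prelim}

\subsection{Coxeter cell complexes and walls}

A \emph{Coxeter cell} is the convex hull of the orbit, under a finite reflection group, of the point at distance $\frac12$ from all the walls of a chamber. Its \emph{mirrors} are the fixed sets of the reflections. Its edges have length $1$, and its $2$-faces, called \emph{polygons}, are regular with an even number of sides. A \emph{CAT(0) Coxeter cell complex} is a Euclidean polyhedral complex whose cells are Coxeter cells of finitely many shapes and whose path metric is CAT(0).

Throughout, $X$ is such a complex and is locally finite. Let $\mu\geq2$ bound the number of mirrors of a cell, and let $\delta\geq1$ bound the diameter of a cell. We write $[p,q]$ for the CAT(0) geodesic, $|pq|$ for its length, $\dist$ for the CAT(0) distance to a subset, and $d$ for the edge-path metric on the vertex set $X^0$.

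Call two edges equivalent if they are bisected by a common mirror, and extend this to an equivalence relation. The \emph{wall dual to} an edge is the union of the mirrors bisecting the edges of its class. For $x,y\in X^0$, let $\Sep(x,y)$ be the set of walls separating $x$ from $y$. Walls in this setting go back to \cite{HP98}. We use the following facts.

\begin{prop}[{\cite[Prop 2.7, Lem 2.12, proof of Lem 2.13]{KTP}, \cite[Cor 2.12]{KT26}}]\label{walls}
\leavevmode
\begin{enumerate}
\item A wall $\W$ is closed and convex, and meets each cell in at most one mirror. Its complement has two components, called half-spaces, and they are convex. The open $\frac12$-neighbourhood of $\W$ is convex and isometric to $\W\times(-\frac12,\frac12)$.
\item For $x,y\in X^0$ we have $d(x,y)=|\Sep(x,y)|$.
\item Two edges at a vertex whose dual walls intersect lie in a common polygon.
\end{enumerate}
\end{prop}

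The second coordinate of the product neighbourhood is affine along geodesics. Hence a geodesic not contained in $\W$ meets $\W$ at most once, and crosses it if the meeting point is interior. The mirrors cut each cell into regions containing one vertex each, compatibly with passing to faces. So each component of the complement of all the walls contains one vertex, and its closure is covered by the cells at that vertex.

\subsection{Linear models and pencils}

Let $z$ be an interior point of a cell $\sigma$, and let $E_z$ be the tangent space of $\sigma$. The tangent cone of $X$ at $z$ splits as $E_z\times C_z$, where $C_z$ is the cone over the link of $\sigma$. Let $\lambda_z(p)$ be the $E_z$-component of the initial velocity of the geodesic $[0,1]\to X$ from $z$ to $p$. By the CAT(0) inequality, $\lambda_z\colon X\to E_z$ is $1$-Lipschitz.

\begin{lemma}\label{linear}
The walls through $z$ are the preimages under $\lambda_z$ of the mirrors of a finite reflection group of $E_z$. Their half-spaces are the preimages of the corresponding open half-spaces of $E_z$.
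\end{lemma}

\begin{proof}
A reflection of a cell containing $\sigma$ that fixes $z$ preserves $\sigma$, so it belongs to the reflection group of $\sigma$. Thus, near $z$, the walls through $z$ are the sets $\Pi\times C_z$, where $\Pi$ runs over the mirrors of the stabilizer of $z$ in that group. A geodesic from $z$ either stays in such a wall, or enters one of its half-spaces immediately and stays there.
\end{proof}

A nonempty intersection $F$ of two distinct walls is a \emph{ridge}, and the walls containing $F$ form its \emph{pencil}. Take $z\in F$ and project $E_z$ onto the plane spanned by the two normals. This gives a continuous map $\lambda\colon X\to\R^2$ with $\lambda^{-1}(0)=F$, the \emph{planar model} of $F$. The pencil corresponds to $m$ lines through $0$ at equal angles, and we call $m=m(F)\leq\mu$ the \emph{order} of $F$. Any two walls of the pencil intersect exactly in $F$.

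If $H,H'$ are half-spaces of two walls of the pencil, then the \emph{angle} of $H\cap H'$ in the planar model is $k\pi/m$, where $k-1$ walls of the pencil meet $H\cap H'$. So this angle does not depend on $z$, and neither does the inner product of the unit normals of $H$ and $H'$. The walls meeting a polygon form a pencil, and each of its sectors contains one vertex of the polygon.

\subsection{The weak order}

For $x,y\in X^0$, let $I(x,y)$ be the set of vertices on geodesic edge-paths from $x$ to $y$. The \emph{weak order based at $x$} is given by
\[
z\preceq_x y\iff z\in I(x,y)\iff \Sep(x,z)\subseteq\Sep(x,y).
\]
An \emph{$x$-descent} of $y$ is a wall of $\Sep(x,y)$ dual to an edge at $y$.

\begin{lemma}\label{polygon}
If two neighbours of $x$ lie in $I(x,y)$, then the corresponding edges span a polygon, and the vertex of this polygon opposite to $x$ lies in $I(x,y)$.
\end{lemma}

\begin{proof}
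The vertices $x$, $y$ and the two neighbours lie in four different intersections of half-spaces of the two dual walls. So these walls intersect, and Proposition \ref{walls}(3) gives the polygon. In its planar model, $y$ lies in the sector opposite to that of $x$. Hence all the walls of the polygon belong to $\Sep(x,y)$.
\end{proof}

The next proof is the usual one for Coxeter groups (compare \cite[Thm 3.2.1]{BB05}).

\begin{prop}
Every nonempty subset of $X^0$ has a meet for $\preceq_x$. Consequently, every subset with an upper bound has a join.
\end{prop}

\begin{proof}
Intervals are finite, so it suffices to find the meet of two vertices $y_1,y_2$. We use induction on $d(x,y_1)$. If no neighbour of $x$ is a common lower bound, then the meet is $x$. For each neighbour $x'$ that is a common lower bound, the meet $z(x')$ for $\preceq_{x'}$ is the largest common $\preceq_x$-lower bound above $x'$. If $x''$ is another such neighbour, then Lemma \ref{polygon} gives a common lower bound above both $x'$ and $x''$. Thus $x''\preceq_x z(x')$, and so $z(x')\preceq_x z(x'')$. By symmetry $z(x')$ is independent of $x'$, and it is the meet.
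\end{proof}

We write $\wedge_x$ and $\vee_x$ for meets and joins. On $I(x,y)$ the orders $\preceq_x$ and $\preceq_y$ are opposite. So the $\preceq_x$-join of a nonempty subset of $I(x,y)$ equals its $\preceq_y$-meet.

\section{The Parallel Wall Theorem}\label{s:PWT}

\subsection{Simplices of walls}

Walls $\W_1,\ldots,\W_n$, with $n\geq3$, form a \emph{simplex} if their intersection is empty but any $n-1$ of them intersect. In that case let $F_i=\bigcap_{j\neq i}\W_j$, and let $H_i$ be the half-space of $\W_i$ containing $F_i$. Put $Y=\bigcap_{j>3}\W_j$, with $Y=X$ if $n=3$.

At a point $z\in F_i$, the normals of the walls $\W_j$ with $j\neq i$ are linearly independent. Otherwise, by Lemma \ref{linear}, one of these walls would contain the intersection of the remaining ones, and some $F_j$ would be empty. So for $\{i,j,k\}=\{1,2,3\}$ the tangent cone of $Y$ at $z$ is $\R^2\times C$, where $C$ is the tangent cone of $F_i$. The set $H_j\cap H_k$ determines a sector of $\R^2$ of some angle $\theta_i\in(0,\pi)$. This angle is determined by the Gram matrix of the $n-1$ normals, so it does not depend on $z$.

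\begin{lemma}\label{triangle}
We have $\theta_1+\theta_2+\theta_3\leq\pi$.
\end{lemma}

\begin{proof}
Fix $o\in X$ and $\varepsilon>0$. Since $X$ is proper, there are points $z_i\in F_i$ minimizing
\[
|z_1z_2|+|z_2z_3|+|z_3z_1|+\varepsilon\,(|oz_1|+|oz_2|+|oz_3|).
\]
They are distinct. Let $(u_2,w_2),(u_3,w_3)\in\R^2\times C$ be the unit directions from $z_1$ to $z_2$ and $z_3$. Then $u_2$ and $u_3$ lie on the two boundary rays of the sector of angle $\theta_1$.

For $w,w'\in C$ write $\langle w,w'\rangle=|w||w'|\cos\angle(w,w')$. The first variation formula \cite[II.3.6]{BH99} gives $\langle w,w_2\rangle+\langle w,w_3\rangle\leq\varepsilon|w|$ for all $w\in C$. Suppose that $|w_2|\geq|w_3|$, and put $s=|w_2|^2$. Taking $w=w_2$ yields $\langle w_2,w_3\rangle\leq\varepsilon-s$. Since $1-s\leq|u_2||u_3|\leq1$, we obtain
\[
\cos\angle_{z_1}(z_2,z_3)=|u_2||u_3|\cos\theta_1+\langle w_2,w_3\rangle\leq\cos\theta_1+\varepsilon .
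\]
The analogous inequalities hold at $z_2$ and $z_3$. The angles of a CAT(0) triangle sum to at most $\pi$, so we conclude by letting $\varepsilon\to0$.
\end{proof}

The following is a weak analogue of the bound in \cite{NR03} on pairwise intersecting walls of a Coxeter group.

\begin{lemma}\label{antichain}
There is $D=D(\mu)$ such that, for any $p,u\in X$, a family of pairwise intersecting walls that all separate $p$ from $u$ has at most $D$ members.
\end{lemma}

\begin{proof}
Colour each pair of walls by the angle of the intersection of their half-spaces containing $u$. The number of colours is bounded in terms of $\mu$, and at most $\mu$ walls pass through a point. By Ramsey's theorem, it suffices to show that a finite monochromatic family has a common point. If it does not, then it contains a simplex $\W_1,\ldots,\W_n$.

Suppose that $u$ lies in some but not all of the $H_i$, say $u\in H_1$ and $u\notin H_2$. With the normals pointing towards $u$, the Gram matrices at $F_1$ and $F_2$ coincide. Hence $\theta_1+\theta_2=\pi$, contradicting Lemma \ref{triangle}.

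Otherwise one of $p,u$, call it $q_0$, lies in none of the $H_i$. Choose $z_i\in F_i$, and define $q_i$ inductively as a point of $[q_{i-1},z_i]\cap\W_i$. By convexity of the walls and of the sets $X\setminus H_j$, the point $q_i$ lies in $\W_1\cap\cdots\cap\W_i$ and in none of the $H_j$. Thus $q_n$ lies in all $n$ walls, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{PWT}}

The idea is that many walls crossing $\J$ at one angle force either a wall disjoint from $\J$ or many walls crossing it at smaller angles. In Coxeter groups, chains of walls crossed by two intersecting walls were analysed in \cite{Cap06}.

Suppose that no wall separates the vertex $u$ from $\J$. Let $p$ be the point of $\J$ nearest to $u$, and let $\mathcal S$ be the set of walls separating $u$ from $p$. Then $|up|\leq2\delta(|\mathcal S|+1)$, so it suffices to bound $|\mathcal S|$ in terms of $\mu$.

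Every $\U\in\mathcal S$ intersects $\J$. Define its \emph{order} to be $m(\U\cap\J)$. Define its \emph{angle} to be the angle of the intersection of the half-space of $\J$ containing $u$ with the half-space of $\U$ containing $p$. Let $s_m$ be the number of walls in $\mathcal S$ of order greater than $m$.

\smallskip
\emph{Step 1: the angle $\alpha$ of each $\U\in\mathcal S$ is acute.} Let $z=\U\cap[p,u]$, and let $q$ be the point of the ridge $F=\U\cap\J$ nearest to $z$. Since $\angle_p(z,q)\geq\pi/2$, we have $\angle_q(z,p)<\pi/2$. The direction from $q$ to $z$ is orthogonal to $F$, so $\cos\angle_q(z,p)$ is a positive multiple of $\cos\alpha$. Hence $\alpha<\pi/2$.

In particular $m=m(F)\geq3$. In the planar model of $F$, place $p$ at argument $0$ and $u$ in the upper half-plane. The walls of the pencil that belong to $\mathcal S$ are those at arguments $\pi/m,\ldots,k\pi/m$, for some $k<m/2$. We call the last of them a \emph{top wall of type} $(m,k)$. The next wall, at argument $(k+1)\pi/m<\pi$, has $p$ and $u$ in the same half-space.

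\smallskip
\emph{Step 2: if $\U_0,\ldots,\U_N$ are pairwise disjoint top walls of type $(m,k)$, then $N\leq s_m$.} Number the walls in the order in which $[p,u]$ meets them. Put $z_j=\U_j\cap[p,u]$ and $F_j=\U_j\cap\J$. Let $\NN$ be the wall following $\U_0$ in the pencil of $F_0$, and fix $j\geq1$.

The wall $\U_0$ separates $F_j$ from $p$, so $F_j$ has argument $\pi$ in the planar model of $F_0$. Hence $\NN$ separates $F_j$ from $[p,u]$, and in particular from $z_j$. It follows that $P_j=\NN\cap\U_j$ is a ridge. It is disjoint from $\J$ because $\NN\cap\J=F_0$. It meets a geodesic from $z_j$ to $F_j$, so it lies on the same side of $\J$ as $u$. The simplex $\J,\NN,\U_j$ has angle $k\pi/m$ at $F_j$ and angle $\pi-(k+1)\pi/m$ at $F_0$. By Lemma \ref{triangle}, its angle at $P_j$ is at most $\pi/m$. Therefore $m(P_j)\geq m$.

Let $\lambda$ be the planar model of $P_j$. The sets $\{z_j\}$ and $F_j$ map to opposite rays of the line of $\U_j$, so every other wall of this pencil separates them. If such a wall were disjoint from $\J$, it would separate $z_j$ from $\J$, and hence $u$ from $\J$. Thus every wall of the pencil meets $\J$, in a convex set avoiding $P_j$. The connected set $\lambda(\J)$ therefore avoids $0$ and meets exactly one of the two rays of each line. So the rays that it meets are $m(P_j)$ consecutive ones.

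Let $\LL,\LL'$ be the walls of the first and last of these rays, and let $\Omega$ be the closed sector between the two rays. The simplex $\J,\LL,\LL'$ has angle $\pi-\pi/m(P_j)$ at $P_j$. By Lemma \ref{triangle}, its other two angles sum to at most $\pi/m$. Hence both ridges $\LL\cap\J$ and $\LL'\cap\J$ have order greater than $m$. In particular, $\LL$ and $\LL'$ are different from $\NN$ and $\U_j$.

It follows that $\lambda(F_j)$ lies in the interior of $\Omega$, and so $\lambda(z_j)$ lies in the interior of $-\Omega$. The set $\lambda(\J)$ avoids the boundary of $-\Omega$, so it avoids $-\Omega$. Thus one of $\LL,\LL'$, call it $\LL_j$, separates $p$ from $z_j$. It belongs to $\mathcal S$ and has order greater than $m$. Since $\LL_j\cap\NN=P_j\subset\U_j$, the walls $\LL_1,\ldots,\LL_N$ are distinct. This proves Step 2.

\smallskip
\emph{Step 3: counting.} Order the top walls of type $(m,k)$ by declaring $\U<\U'$ if they are disjoint and $[p,u]$ meets $\U$ first. Chains have at most $s_m+1$ elements by Step 2, and antichains have at most $D$ elements by Lemma \ref{antichain}. So there are at most $D(s_m+1)$ top walls of this type. There are fewer than $\mu$ values of $k$, and each top wall accounts for fewer than $\mu$ walls of $\mathcal S$. Hence
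\[
s_{m-1}+1\leq(1+\mu^2D)(s_m+1).
\]
Since $s_\mu=0$ and $|\mathcal S|=s_2$, we get $|\mathcal S|<(1+\mu^2D)^\mu$. \qed

\subsection{Elementary walls}

From now on, a group $G$ acts geometrically on $X$, that is, properly and cocompactly by cellular isometries. For $x\in X^0$, let $\Sigma_x$ be the set of \emph{elementary} walls at $x$, those not separated from $x$ by another wall. This set is finite by Theorem \ref{PWT}, and it contains the walls dual to the edges at $x$. Put $\Sigma_x(y)=\Sigma_x\cap\Sep(x,y)$.

\begin{lemma}\label{elem}
\leavevmode
\begin{enumerate}
\item If $z\in I(x,y)$, then $\Sigma_x\cap\Sep(z,y)\subseteq\Sigma_z$.
\item We have $x\in I(v,y)$ if and only if $\Sep(x,v)\cap\Sigma_x(y)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
A wall separating $z$ from some $\J\in\Sep(z,y)$ belongs to $\Sep(z,y)$, so it also separates $x$ from $\J$. This gives (1). For (2), if $\Sep(x,v)\cap\Sep(x,y)$ is nonempty, then a wall of this set nearest to $x$ is elementary at $x$.
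\end{proof}

The proof of the first part of the next lemma follows \cite[Lem 4.3]{OP25}.

\begin{lemma}\label{short}
There is a constant $R$ with the following properties.
\begin{enumerate}
\item If $y$ has a unique $x$-descent $\J$, and $\J\in\Sigma_x$, then $d(x,y)\leq R$.
\item Let $vv'$ be an edge dual to $\J$, and let $x$ be a vertex on the same side of $\J$ as $v$. If $y=x\vee_v v'$ exists, then $\J$ is the unique $x$-descent of $y$, we have $\J\in\Sigma_x$, and $d(x,y)\leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q$ be the first point of $[y,x]$ on a wall. Then $|yq|\leq\delta$, and $q$ lies on a wall dual to an edge at $y$. That wall is an $x$-descent of $y$, so it is $\J$. In the product neighbourhood, the geodesic crosses $\J$ with slope $1/(2|yq|)$. By convexity of the distance to $\J$,
\[
|qx|/(2\delta)\leq\dist(x,\J)\leq Q.
\]
This bounds $|xy|$, and hence $d(x,y)$.

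(2) Crossing an $x$-descent of $y$ other than $\J$ would give a smaller upper bound for $x$ and $v'$. So $\J$ is the unique one. Both $v$ and $y$ lie on edges dual to $\J$. Thus a wall separating $x$ from $\J$ would separate $x$ from both of them, contrary to $x\in I(v,y)$. Now apply (1).
\end{proof}

\section{Garside shadows}\label{s:Garside}

\subsection{Garside shadows and their projections}

The following definition extends that of Dyer and Hohlweg \cite{DH16}.

\begin{defin}
A \emph{Garside shadow} in $X$ is a family $B=(B_x)_{x\in X^0}$ of subsets of $X^0$ such that:
\begin{enumerate}
\item $B_x$ contains $x$ and its neighbours;
\item $B_x$ contains the $\preceq_x$-join of each of its subsets that has one;
\item if $y\in B_x$ and $z\in I(x,y)$, then $y\in B_z$.
\end{enumerate}
It is \emph{$G$-invariant} if $gB_x=B_{gx}$ for all $g$ and $x$. It is \emph{bounded} if there is a constant $M$ with $d(x,y)\leq M$ whenever $y\in B_x$. We write $\pi_x(y)$ for the $\preceq_x$-largest element of $B_x\cap I(x,y)$.
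\end{defin}

By cocompactness, a $G$-invariant shadow is bounded as soon as each $B_x$ is finite. A finite Garside shadow $B$ of a Coxeter system $(W,S)$ gives the bounded $W$-invariant shadow $B_g=gB$ in the Davis complex.

\subsection{Bipodal complexes}

Let $\A,\B$ be the walls dual to the two edges of a polygon at one of its vertices $p$. Let $x$ be a vertex on the same side as $p$ of both walls. The complex $X$ is \emph{bipodal} if, in every such situation with $\A\notin\Sigma_x$, no wall of the polygon other than possibly $\B$ belongs to $\Sigma_x$ \cite[Def 2.11]{KTP}. Examples are cube complexes, Davis complexes \cite{DH16}, and the complexes of blowups \cite[Prop 4.9]{KTP}.

The shadow below is the analogue of the set of low elements, and the argument is modelled on \cite{DH16,OP25}.

\begin{prop}\label{bipodal}
Let $X$ be bipodal, and let $L_x$ be the set of vertices all of whose $x$-descents belong to $\Sigma_x$. Then $(L_x)$ is a bounded $G$-invariant Garside shadow.
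\end{prop}

\begin{proof}
Invariance and condition (1) are clear, and condition (3) follows from Lemma \ref{elem}(1). For condition (2), note that each $x$-descent of the join of a set of vertices separates $x$ from one of those vertices. So it suffices to prove the following claim: if $b\in L_x\cap I(x,y)$ and $\A\in\Sep(x,b)$ is an $x$-descent of $y$, then $\A\in\Sigma_x$.

We use induction on $d(b,y)$, the case $b=y$ being clear. Otherwise, let $\B$ be a $b$-descent of $y$. It is an $x$-descent of $y$ outside $\Sep(x,b)$. By Lemma \ref{polygon}, the walls $\A,\B$ belong to a polygon at $y$, and $x$ lies in the sector of the vertex $p$ opposite to $y$. Let $y'$ be the vertex of the polygon in the sector of $b$. Then $y'\neq p,y$, and $b\preceq_x y'\preceq_x y$. The last edge of the shortest path from $p$ to $y'$ is dual to an $x$-descent $\A'\neq\B$ of $y'$, and $\A'\in\Sep(x,b)$. By induction $\A'\in\Sigma_x$, so bipodality gives $\A\in\Sigma_x$.

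Finally, let $y\in L_x$. For each $x$-descent $\J$ of $y$, choose a $\preceq_x$-minimal vertex of $I(x,y)$ separated from $x$ by $\J$. Its only $x$-descent is $\J$, so it lies within distance $R$ of $x$ by Lemma \ref{short}. The join of these vertices lies in $I(x,y)$ and is separated from $x$ by all the $x$-descents of $y$, so it equals $y$. Thus $L_x$ is finite.
\end{proof}

\begin{rem}\label{nonbip}
Suppose that an edge $cc'$ is common to a square and a hexagon. Suppose also that their two other edges span a $12$-gon at $c$ but span no polygon at $c'$. Let $x$ be the vertex of the square opposite to $c$. A wall of the square separates $x$ from the wall dual to the other edge of the hexagon at $c'$. However, the wall dual to the other edge of the hexagon at $c$ meets both walls of the square, so it belongs to $\Sigma_x$. Hence $X$ is not bipodal. This occurs, for example, in the universal cover of a large torus tiled by regular squares, hexagons and $12$-gons, with one open $12$-gon removed.
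\end{rem}

\subsection{Complexes of dimension two}\label{ss:dim2}

We begin in arbitrary dimension. A \emph{move} replaces a pair of vertices $(x,y)$ by $(x',\,y\vee_x x')$, where $x'$ is a neighbour of $x$ such that this join exists. Let $T$ be the set of pairs obtained by finitely many moves from pairs at distance at most $1$. Let $\Gamma_x$ be the set of $\preceq_x$-joins of subsets of $\{y:(x,y)\in T\}$.

If $y=\bigvee_x y_i$ and $x'\in I(x,y)$ is a neighbour of $x$, then $y=\bigvee_{x'}(y_i\vee_x x')$. Hence $\Gamma=(\Gamma_x)$ is a $G$-invariant Garside shadow. It is contained in every other one, and it is bounded if $d$ is bounded on $T$.

\emph{For the rest of this subsection, assume $\dim X\leq2$.} Then walls are trees and ridges are centres of polygons. At a centre $P$, the planar model is $\lambda_P$, and it preserves distances from $P$ and angles at $P$. Since $\sin(\pi/m(P))>1/\mu$, we obtain the following.
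\begin{equation}\label{diverge}
\text{If distinct walls $\U,\W$ meet at $P$ and $p\in\U$, then $|pP|\leq\mu\dist(p,\W)$.}
\end{equation}

A move with $x'\in I(x,y)$ leaves $y$ unchanged and decreases the distance. Pairs $(x,x)$ only move to pairs of the same form, and we ignore them. We call the remaining moves \emph{flips}.

Consider a flip $(x,y)\mapsto(x',y^+)$ across the wall $\W$ dual to $xx'$. By Lemma \ref{short}(2), the vertex $y^+$ lies on an edge dual to $\W$, and $d(y,y^+)\leq R$. The \emph{track} of the flip is the segment $\tau=[a,b]\subset\W$ from the midpoint of $xx'$ to the midpoint of that edge. The set $\Sep(x',y^+)$ consists of the walls crossing $\tau$, that is, the walls other than $\W$ through the centres on $\tau$. Define
\[
n(\tau)=d(x',y^+),\qquad m(\tau)=m(F),\qquad \kappa(\tau)=\sum_{P}\left\lfloor \frac{m(P)}{m(\tau)}\right\rfloor ,
\]
where $F$ is the last centre on $\tau$ and $P$ runs over all the centres on $\tau$. Then $|ab|/\delta\leq n(\tau)\leq\mu|ab|$ and $1\leq\kappa(\tau)\leq n(\tau)$. The number $\kappa(\tau)$ counts the walls that cross $\tau$ at an angle at most $\pi/m(\tau)$. Here the angle can be measured on either fixed side of $\W$ and from either fixed direction of $\tau$.

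\begin{lemma}\label{tracks}
There are constants $n_0,C_0\geq1$ with the following property. Let $\tau,\tau'$ be the tracks of two consecutive flips in a sequence of moves, with $n(\tau')\geq n_0$. Then $m(\tau')\geq m(\tau)$. If equality holds, then
\[
\kappa(\tau')\leq\kappa(\tau)\quad\text{and}\quad n(\tau')\leq\max\{n(\tau),\,C_0\kappa(\tau')\}.
\]
\end{lemma}

\begin{proof}
Write $\tau=[a,b]\subset\W$ and $\tau'=[a',b']\subset\W'$. Let $F,F'$ be their last centres, and put $m=m(F)$. Let the first flip produce $(x_0,y)$, and let the second be $(x,y)\mapsto(x',y^+)$, so that $x\in I(x_0,y)$. Every wall of $\Sep(x,y)$ crosses both tracks, and has $x,a,a'$ on one side and $y,b,b'$ on the other.

If $\W'=\W$, then $b'=b$, and the centres on $\tau'$ are centres on $\tau$. So $F'=F$ and the lemma holds. Assume now that $\W'\neq\W$.

No wall separates $x$ from $\W$, since it would separate $x$ from both $x_0$ and $y$. Put $K=Q+R+1$. Then $\dist(x,\W)$, $\dist(a',\W)$ and $|bb'|$ are at most $K$. By convexity, $\tau'$ lies within distance $K$ of $\W$. If $n_0$ is large, then \eqref{diverge} shows that $\W$ and $\W'$ are disjoint. We record three observations.

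\begin{enumerate}[(i)]
\item \emph{Some wall of $\Sep(x,y)$ passes through $F$.} Indeed, an $x$-descent of $y$ crosses $\tau$. By Proposition \ref{walls}(3), it does so at the centre of a polygon containing $b$.
\item \emph{Some wall of $\Sep(x,y)$ passes through $F'$.} Otherwise, consider the edge through which $\tau'$ enters its last polygon. Its endpoint on the side of $x'$ would be an upper bound of $y$ and $x'$ smaller than $y^+$.
\item \emph{Let $P\in\tau$ be a centre with $|xP|>\mu K$. If one wall through $P$ belongs to $\Sep(x,y)$, then all the walls through $P$ other than $\W$ do.} Indeed, in the planar model of $P$, both $x$ and $y$ lie in sectors adjacent to the line of $\W$.
\end{enumerate}

For a wall $\U$ crossing $\tau$, let $\alpha(\U)$ be its angle with the direction towards $b$, measured on the side of $\W$ containing $\W'$. For a wall $\U$ crossing $\tau'$, let $\alpha'(\U)$ be its angle with the direction towards $a'$, measured on the side of $\W'$ containing $\W$. In a Euclidean strip these would be equal alternate angles.

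\smallskip
\emph{Step 1: $m(\tau')\geq m$.} Let $\J$ be the wall through $F$ with $\alpha(\J)=\pi/m$. For large $n_0$, observations (i) and (iii) show that all the walls through $F$ other than $\W$ belong to $\Sep(x,y)$. So $\J$ crosses $\tau'$ at a centre $Z$.

In the triangle $FZa'$, the angle at $Z$ is $\alpha'(\J)$, and the angle at $F$ is at least $\pi-\pi/m-\arcsin(K/|Fa'|)$. The angles between walls take finitely many values, and $|Fa'|$ is large when $n_0$ is large. Hence we can choose $n_0$ so that $\alpha'(\J)\leq\pi/m$. If $Z=F'$, this gives $m(F')\geq m$, with equality only if $\alpha'(\J)=\pi/m$.

If $Z\neq F'$, take a wall $\U$ through $F'$ as in (ii). It has $Z$ on the side of $x$, and it crosses $\tau$ at or before $F$. So it meets $[Z,F]$ at a point $O\neq Z$. The triangle $ZF'O$ has angles $\pi-\alpha'(\J)$ and $\alpha'(\U)$ at $Z$ and $F'$, and a positive angle at $O$. Thus $\alpha'(\U)<\pi/m$, and so $m(F')>m$.

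\smallskip
From now on, assume $m(\tau')=m$. By Step 1, the wall $\J$ passes through $F$ and $F'$, and $\alpha(\J)=\alpha'(\J)=\pi/m$. Let $\U\in\Sep(x,y)$ cross the two tracks at $P$ and $P'$. The quadrilateral $PFF'P'$ has angles $\alpha(\U)$, $\pi-\pi/m$, $\pi/m$ and $\pi-\alpha'(\U)$. Their sum is at most $2\pi$, so
\begin{equation}\label{alternate}
\alpha(\U)\leq\alpha'(\U).
\end{equation}
If exactly one of $P=F$, $P'=F'$ holds, then \eqref{alternate} follows from the resulting triangle. If both hold, then $\U=\J$.

\smallskip
\emph{Step 2: $\kappa(\tau')\leq\kappa(\tau)$.} Let $\U\neq\J$ cross $\tau'$ at $P'$, with $\alpha'(\U)\leq\pi/m$. Then $P'\neq F'$. The wall $\U$ does not meet $[F',F]$, as this would give a triangle with angles $\pi-\alpha'(\U)$, $\pi/m$ and a third positive angle. So $\U$ separates $x$ from $F$. It therefore misses the polygon centred at $F$, and that polygon contains $y$. Thus $\U\in\Sep(x,y)$, and \eqref{alternate} gives $\alpha(\U)\leq\pi/m$. Hence every wall counted by $\kappa(\tau')$ is counted by $\kappa(\tau)$.

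\smallskip
\emph{Step 3: $n(\tau')\leq C_0\kappa(\tau')$.} If $m=2$, then every centre on $\tau'$ contributes to $\kappa(\tau')$, and this is clear. Let $m\geq3$, and let $P'\in\tau'$ be a centre of order at least $m$ with $|P'a'|>2\mu K+1$. By Step 2, some wall $\U\in\Sep(x,y)$ through $P'$ crosses $\tau$ at a centre $P$ with $\alpha(\U)\leq\pi/m$. So $m(P)\geq m$, and $|PP'|\leq\mu K$ by \eqref{diverge}.

By (iii), the wall $\NN$ through $P$ with $\alpha(\NN)=\pi-\pi/m(P)$ belongs to $\Sep(x,y)$. It crosses $\tau'$ at a centre $P''$, which precedes $P'$ because $\alpha(\U)<\alpha(\NN)$. By \eqref{alternate} we have $\alpha'(\NN)\geq\pi-\pi/m$, so $m(P'')\geq m$. By \eqref{diverge} we have $|P'P''|\leq2\mu K$.

Starting at $F'$ and repeating this construction, we find distinct centres that all contribute to $\kappa(\tau')$. Hence $|a'b'|\leq2\mu K\kappa(\tau')+1+\delta$, which proves Step 3.
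\end{proof}

\begin{prop}\label{dim2}
If $\dim X\leq2$, then the Garside shadow $\Gamma$ is bounded.
\end{prop}

\begin{proof}
Let $\tau_1,\tau_2,\ldots$ be the tracks of the flips in a sequence of moves starting from an edge. It suffices to bound $n(\tau_j)$ uniformly. We have $n(\tau_1)\leq1+R$ and $n(\tau_{j+1})\leq n(\tau_j)+R$.

Consider a maximal run of consecutive indices with $n(\tau_j)\geq n_0$. Its first term is at most $n_0+R$. By Lemma \ref{tracks}, the run splits into at most $\mu$ subruns on which $m(\tau_j)$ is constant. On a subrun starting at index $i$ we have $\kappa(\tau_j)\leq\kappa(\tau_i)\leq n(\tau_i)$, and hence $n(\tau_j)\leq C_0n(\tau_i)$. The next subrun starts with a term at most $C_0n(\tau_i)+R$. This gives a bound depending only on $n_0$, $C_0$, $R$ and $\mu$.
\end{proof}

\section{Biautomatic structures}\label{s:biau}

\subsection{Biautomaticity}

Let $A$ be a finite symmetric generating set of $G$. Let $\V\subseteq A^*$ be a regular language containing a finite, nonzero number of representatives of each element of $G$. Write $v(i)$ for the element represented by the first $i$ letters of a word $v$, or by all of $v$ if it is shorter. The pair $(A,\V)$ is an \emph{automatic structure} if it satisfies (1) below, and a \emph{biautomatic structure} if it also satisfies (2); see \cite{E92} and \cite[\S2]{OP25}.
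\begin{enumerate}
\item The word distance between $v(i)$ and $v'(i)$ is uniformly bounded, over all $i$ and all $v,v'\in\V$ representing elements $g,ga$ with $a\in A$.
\item The word distance between $av(i)$ and $v'(i)$ is uniformly bounded, over all $i$ and all $v,v'\in\V$ representing elements $g,ag$ with $a\in A$.
\end{enumerate}

\subsection{Voracious projections and languages}

We isolate the properties needed to treat parts (1) and (3) of Theorem \ref{main} together.

\begin{defin}
A \emph{voracious projection} is a family of maps $\nu_y\colon X^0\to X^0$, indexed by $y\in X^0$, such that $\nu_{gy}(gx)=g\nu_y(x)$ and, for some constant $M$:
\begin{enumerate}[(V1)]
\item $d(x,\nu_y(x))\leq M$, and $\nu_y(x)\preceq_y x'$ whenever $x'\preceq_y x$ and $d(x,x')\leq1$;
\item $\nu_y$ preserves the order $\preceq_y$;
\item if $x'\preceq_y x$ is a neighbour of $x$, then $\nu_y(x)$ is determined by $x$, $\Sigma_x(y)$ and $\nu_y(x')$.
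\end{enumerate}
By (V1), the sequence $x,\nu_y(x),\nu_y^2(x),\ldots$ decreases to $y$. A \emph{voracious path} from $y$ to $x$ is a geodesic edge-path through all these vertices, which are its \emph{break points}.
\end{defin}

\begin{lemma}\label{shadowproj}
If $B$ is a bounded $G$-invariant Garside shadow, then $\nu_y(x)=\pi_x(y)$ is a voracious projection.
\end{lemma}

\begin{proof}
Equivariance and (V1) are clear. Let $x'\preceq_y x$ be a neighbour of $x$. Then $x'\in I(x,\pi_x(y))$, so $\pi_x(y)\in B_{x'}\cap I(x',y)$. Hence $\nu_y(x')\preceq_y\nu_y(x)$, which implies (V2). It also shows that $\pi_x(y)\in I(x,\nu_y(x'))\subseteq I(x,y)$. Therefore $\nu_y(x)=\pi_x(\nu_y(x'))$, which gives (V3).
\end{proof}

The next construction needs no shadow. The walls that occur in it are analogues of the super-elementary roots of \cite{PaY22}.

\begin{lemma}\label{generalproj}
There is always a voracious projection.
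\end{lemma}

\begin{proof}
Define $\nu_y(x)$ to be the $\preceq_y$-meet of $x$ and of all the vertices $v'$ for which there is an edge $vv'$ with $x\preceq_y v$ and $v'\preceq_y v$. This is equivariant and satisfies (V2). Taking $v=x$ gives the second half of (V1).

Let $vv'$ be such an edge, dual to $\J$. Then $x\wedge_y v'=x\vee_v v'$. This vertex equals $x$ if $\J\in\Sep(v,x)$. Otherwise, Lemma \ref{short}(2) shows that $\J\in\Sigma_x(y)$ and that $x\vee_v v'$ lies within distance $R$ of $x$.

Thus $\nu_y(x)$ is the $\preceq_x$-join of $x$ and the vertices $x\vee_v v'$, taken over the edges $vv'$ with the following properties: $x\in I(v,y)$, the dual wall belongs to $\Sigma_x(y)$, and $v$ is on the same side of that wall as $x$. By Lemma \ref{elem}(2), this set of edges depends only on $x$ and $\Sigma_x(y)$. This proves (V3). For each $x$, the vertex $\nu_y(x)$ takes finitely many values as $y$ varies, so cocompactness provides $M$.
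\end{proof}

We pass from paths to words in the manner of \cite{Sw06}. Choose a finite set $V\subseteq X^0$ of orbit representatives and a vertex $o\in V$. Let $A$ consist of the nontrivial elements fixing $o$, together with all $a\in G$ such that a vertex of $aV$ is adjacent to a vertex of $V$. This set is finite and symmetric.

\begin{defin}
The \emph{voracious language} $\V$ of a voracious projection consists of:
\begin{itemize}
\item the words $v=a_1\cdots a_n$ over $A$ for which there is a voracious path $(x_0,\ldots,x_n)$ from $o$ to $v(n)o$ with $x_i\in v(i)V$ for all $i$;
\item the one-letter words given by the nontrivial elements fixing $o$.
\end{itemize}
For the projection of Lemma \ref{shadowproj}, we write $\V_B$.
\end{defin}

Each element of $G$ has a finite, nonzero number of representatives in $\V$. In particular, $A$ generates $G$. For a Coxeter system $(W,S)$ acting on its Davis complex, take $V=\{\mathrm{id}\}$. Then $A=S$ and $\nu_{\mathrm{id}}(g)=g\,\pi_B(g^{-1})$ in the notation of \cite{DS}, so $\V_B$ is the language defined there.

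\section{Regularity}\label{s:reg}

We record elementary walls along a path, as in the automaton of \cite{BrH93}.

\begin{prop}\label{regular}
The voracious language of any voracious projection is regular.
\end{prop}

\begin{proof}
We first describe a nondeterministic procedure that reads an edge-path starting at $y$. At the current vertex $x$, it stores the tuple $(x,\Sigma_x(y),\nu_y(x),z)$, where $z$ is the most recently marked vertex and $d(x,z)\leq M$. The initial tuple is $(y,\emptyset,y,y)$.

Suppose that the next edge is $xx^+$, dual to $\W$. The path remains geodesic exactly when $\W\notin\Sigma_x(y)$, and the step is allowed only in this case. By Lemma \ref{elem}(1),
\[
\Sigma_{x^+}(y)=\Sigma_{x^+}\cap\bigl(\Sigma_x(y)\cup\{\W\}\bigr).
\]
Then (V3) determines $\nu_y(x^+)$. The procedure may keep $z$ if $d(x^+,z)\leq M$, and it may mark $x^+$ if $\nu_y(x^+)=z$. A path is voracious if and only if it admits a run whose last vertex is marked.

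These rules are $G$-equivariant, and only finitely many tuples have their first entry in $V$. Take these tuples as the states of a nondeterministic automaton over $A$, with start state $(o,\emptyset,o,o)$. On reading a letter $a$, the automaton performs one step of the procedure to a vertex of $aV$ and translates the resulting tuple by $a^{-1}$. It accepts when $x=z=o$. This automaton recognizes the words of the first kind in $\V$, and the remaining words form a finite set.
\end{proof}

\section{Fellow traveller property}\label{s:FTP}

For an edge-path $\gamma$, let $\gamma(i)$ be its vertex at time $i$, or its last vertex if $i$ exceeds its length. The first proposition uses the interleaving argument of \cite[Cor 5.2]{OP25} and \cite{DS}.

\begin{prop}\label{FTP1}
For any voracious projection, let $\gamma,\gamma'$ be voracious paths from $y$ to $x,x'$. Then $d(\gamma(i),\gamma'(i))\leq2M\max\{1,d(x,x')\}$ for all $i$.
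\end{prop}

\begin{proof}
If $x=x'$, then the paths have the same break points and the claim is clear. So it suffices to treat the case where $x'\preceq_y x$ is a neighbour of $x$. Put $z_0=x$, $z_1=x'$ and $z_{k+2}=\nu_y(z_k)$. By (V1) and (V2), we have $z_{k+1}\preceq_y z_k$ for all $k$, and so $d(z_k,z_{k+1})\leq M$.

Suppose that $d(y,z_{k+1})\leq i\leq d(y,z_k)$. At time $i$, one path is within $d(y,z_k)-i$ of $z_k$, and the other is within $i-d(y,z_{k+1})$ of $z_{k+1}$. So their distance is at most $2d(z_k,z_{k+1})\leq2M$. For $i\geq d(y,x)$ their distance is $1$.
\end{proof}

In \cite{OP25,DS}, the second fellow traveller property is proved by reflecting in a wall. Instead, we apply the axioms of a Garside shadow on both sides of the wall.

\begin{lemma}\label{rail}
Let $\nu$ come from a Garside shadow $B$. Let $yy'$ and $ww'$ be edges dual to the same wall $\W$, with $y$ and $w$ on the same side. Then $\nu_y(w)$ and $\nu_{y'}(w')$ are joined by an edge dual to $\W$, with $\nu_y(w)$ on the side of $y$.
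\end{lemma}

\begin{proof}
Put $b=\pi_w(y)$ and $b'=\pi_{w'}(y')$. Both $b$ and $w'$ lie in $B_w\cap I(w,y')$, so their join $c=b\vee_w w'$ does too. Since $w'\in I(w,c)$, we get $c\in B_{w'}\cap I(w',y')$. Hence $c\preceq_{w'}b'$, and
\[
\Sep(w,b)\subseteq\Sep(w,c)\setminus\{\W\}=\Sep(w',c)\subseteq\Sep(w',b').
\]
By symmetry, $\Sep(w,b)=\Sep(w',b')$. This set does not contain $\W$, so $\Sep(b,b')=\{\W\}$ and $b$ is on the side of $w$.
\end{proof}

\begin{prop}\label{FTP2}
Let $\nu$ come from a bounded $G$-invariant Garside shadow. Let $\gamma,\gamma'$ be voracious paths from adjacent vertices $y,y'$ to the same vertex $x$. Then $d(\gamma(i),\gamma'(i))\leq4M^2+M+1$ for all $i$.
\end{prop}

\begin{proof}
Let $\W$ be dual to $yy'$, and assume that $x$ is on the side of $y$. Let $z$ be the last term of the sequence $x,\nu_{y'}(x),\nu_{y'}^2(x),\ldots$ on that side. If $u$ is an earlier term, then $\pi_u(y')\in I(u,y)\subseteq I(u,y')$, so $\pi_u(y')=\pi_u(y)$. Thus $\gamma$ and $\gamma'$ have the same break points from $z$ to $x$, and $\gamma'$ reaches each of them one step later than $\gamma$. This gives $d(\gamma(i),\gamma'(i))\leq M+1$ for $i\geq d(y,z)$.

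A geodesic edge-path from $z$ to $\nu_{y'}(z)$ has length at most $M$. It contains an edge $ww'$ dual to $\W$, with $w$ on the side of $y$. Choose voracious paths $\eta$ from $y$ to $w$ and $\eta'$ from $y'$ to $w'$. By repeated use of Lemma \ref{rail}, their break points are adjacent and are reached at the same times. So $d(\eta(i),\eta'(i))\leq M+1$ for all $i$.

The initial parts of $\gamma$ and $\gamma'$ ending at $z$ are voracious paths. For $i\leq d(y,z)$, Proposition \ref{FTP1} therefore bounds both $d(\gamma(i),\eta(i))$ and $d(\gamma'(i),\eta'(i))$ by $2M^2$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\V$ be the language of a voracious projection. It is regular by Proposition \ref{regular}. For $v\in\V$, the vertices $v(i)o$ stay uniformly close to the corresponding voracious path from $o$, and the orbit map $G\to X^0$ is a quasi-isometry. Since $d(o,ao)$ is bounded for $a\in A$, Proposition \ref{FTP1} shows that $(A,\V)$ is an automatic structure. With Lemma \ref{generalproj}, this proves (3).

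Now let $\V=\V_B$, which is defined by Lemma \ref{shadowproj}. Let $v,v'\in\V_B$ represent $g,ag$. The $a$-translate of the path of $v$ is a voracious path from $ao$ to $ago$, and the path of $v'$ runs from $o$ to $ago$. Applying Proposition \ref{FTP2} along a geodesic edge-path from $o$ to $ao$ gives the second fellow traveller property. If $ao=o$, Proposition \ref{FTP1} gives it instead. This proves (1). Part (2) follows from Propositions \ref{bipodal} and \ref{dim2}.
\end{proof}

\end{document}
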